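\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\ww}{\mathcal{W}}
\newcommand{\sn}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\qv}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Sharp rates of convergence for the martingale central limit theorem
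in Wasserstein distances of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the Wasserstein distance of any order $r\ge1$ between a martingale in
$\R^d$ and a Gaussian law, using only Lyapunov's coefficients and the
$L^{r/2}$ fluctuation of the total conditional covariance. For real martingales
with deterministic total conditional variance, we give matching lower bounds in
every Orlicz class covered by the upper bound. In particular, for bounded
increments and variance of order $n$, the exact rate is $\sqrt{(\log n)/n}$ for
every fixed $r$. The best rate previously known was $(\log n)/\sqrt n$.
\end{abstract}

\tableofcontents

\section{Introduction}

How far from Gaussian can a martingale with small increments be? We study this
question for the transport distances. Fix a filtration $\{\ff_i\}_{i=0}^n$ with
$\ff_0$ trivial, and write $E_i=E[\,\cdot\,|\ff_{i-1}]$. To a nonzero, square
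integrable martingale difference sequence (mds) $Y=\{Y_i\}_{i=1}^n$ in $\R^d$ we
associate
\[
S_n=\sum_{i=1}^nY_i,\qquad \Sigma_i(Y)=E_i[Y_iY_i^\top],\qquad
\qv{Y}_i=\sum_{j=1}^i\Sigma_j(Y),\qquad s_n^2=\sum_{i=1}^nE|Y_i|^2 .
\]
When $d=1$ we also use the normalized quantities
\[
X_n=S_n/s_n,\qquad V_n^2=\qv{Y}_n/s_n^2 .
\]
Here $|\cdot|$ is the Euclidean norm. We put $\norm{U}_k=(E|U|^k)^{1/k}$ for
$k>0$. For $r\ge1$, the Wasserstein distance $\ww_r(U,U')$ is the infimum of
$\norm{U-U'}_r$ over all couplings of the laws of $U$ and $U'$. The symbol $\sn$
stands for a standard normal variable, and $\sn_\Gamma$ for a centered Gaussian
vector with covariance $\Gamma$.

All constants $c,C$, and those implicit in $\lesssim$, $\gtrsim$ and $\asymp$,
are absolute unless a subscript indicates otherwise. Inequalities between
symmetric matrices refer to the positive semidefinite order.

\subsection{Earlier results in the literature}

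For $d=1$ the size of the increments is traditionally measured by Lyapunov's
coefficients
\[
L_p=\frac1{s_n}\Big(\sum_{i=1}^nE|Y_i|^p\Big)^{1/p},\qquad
L_\infty=\frac1{s_n}\max_i\norm{Y_i}_\infty ,
\]
whose typical orders are $n^{1/p-1/2}$ and $n^{-1/2}$.

For independent summands, Sakhanenko \cite{Sak} showed that
$\ww_r(X_n,\sn)\lesssim rL_r$ for $r\ge2$. Rio \cite{Rio} and Bobkov \cite{Bob}
obtained the rate $n^{-1/2}$ from $r+2$ moments. For i.i.d.\ vectors bounded by
$\beta$, Eldan, Mikulincer and Zhai \cite{EMZ} bounded the $\ww_2$ error of $S_n$
by $C\beta\sqrt{d\log(en)}$, and Fang, Su, Wang and Wang \cite{FSWW} recently
removed the logarithm.

For real martingales, Wasserstein bounds can be found in or deduced from
\cite{Joos,Rol,FM,DMR,FS}. Our starting point is the work of Guo \cite{Guo}, who
introduced an Orlicz version $L_\psi$ of $L_p$ (see
Subsection~\ref{ss:prel}) and proved
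\begin{equation}\label{eq:guo}
\ww_1(X_n,\sn)\lesssim\norm{V_n^2-1}_{1/2}^{1/2}+
\begin{cases}
L_\psi\log(e+L_\psi^{-2})&\text{if }\psi\succcurlyeq x^2,\\
pL_\psi&\text{if }x^2\preccurlyeq\psi\preccurlyeq x^p.
\end{cases}
\end{equation}
An example in \cite{Guo} shows that the power of $L_p$ is optimal for fixed $p$.
The same paper treats $\ww_2$ and $\ww_3$, where the typical rates for bounded
increments are $n^{-1/4}$ and $n^{-1/6}$.

Wu, Wei and Rinaldo \cite{WWR} gave $\ww_1$ bounds in $\R^d$. Fang, Koike and Su
\cite{FKS} then reached all $r\ge1$, assuming $3r$ moments. Their general rate
is $n^{-1/6}$, plus a term involving the cube root of an $L^{3r/2}$ norm of
$\qv{Y}_n-E\qv{Y}_n$. If $\qv{Y}_n=I$, $\Sigma_i(Y)\ge\kappa I/n$ and
$\norm{Y_i}_{3r}\le A\sqrt{d/n}$, they obtain
\begin{equation}\label{eq:fks}
\ww_r(S_n,\sn_I)\lesssim\frac{rA^3d^{3/2}}{\kappa}\,\frac{\log(en)}{\sqrt n}.
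\end{equation}
For increments bounded by $\beta$ and a deterministic $\qv{Y}_n$ of trace at most
$2d$, Su and Sun \cite[Proposition~3.1]{SS} prove a coupling bound
$C_d\,r\beta\log(e+1/\beta)$ without ellipticity. For martingales generated by
uniformly ergodic Markov chains, where more structure is available, see Zhang
and Xie \cite{ZX}.

\begin{remark}
In the Kolmogorov distance, the rate $n^{-1/2}\log n$ for bounded increments is
exact, by a theorem of Bolthausen \cite{Bol}. We will see that no $\ww_r$ shares
this rate.
\end{remark}

\subsection{Motivation and our contributions}

The logarithms in these martingale bounds have a common source. Sort the steps
according to the dyadic size of the variance that remains after them. For
bounded increments there are about $\log n$ classes, and each can displace the
law of $X_n$ by about $L_\infty$. Lindeberg's method adds these displacements by
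the triangle inequality. We show that they add in squares. This leads to the
following results.

\begin{enumerate}[(1)]
\item The factors $\log(e+L_\psi^{-2})$ and $p$ in \eqref{eq:guo} are replaced by
their square roots, and $\ww_1$ by any $\ww_r$. For example, for $p\ge r\vee2$,
\[
\ww_r(X_n,\sn)\lesssim\sqrt{rp}\,L_p+\sqrt r\,\norm{V_n^2-1}_{r/2}^{1/2}.
\]
The case $p=r$ extends Sakhanenko's bound on $\ww_r$ to martingales, with the
same growth in $r$.
\item We identify a single quantity $L^*_\psi$ which gives the exact worst-case
order of $\ww_r(X_n,\sn)$ when $V_n^2=1$, uniformly in $\psi$ and $n$.
\item The upper bounds hold in $\R^d$ without any nondegeneracy assumption. For
bounded increments their dependence on $d$ is optimal.
\item In the elliptic case, the order $d^{3/2}n^{-1/2}\log n$ in \eqref{eq:fks}
is lowered to $d\sqrt{(\log n)/n}$, under $2r\vee4$ moments.
\end{enumerate}
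Items (1)--(3) answer the seven questions in \cite[Section~6]{Guo}.

\subsection{Structure of the paper}

The results are stated in Section~\ref{s:main}. In Section~\ref{s:core} we couple
a martingale satisfying $\qv{Y}_n\le\Gamma$ with $\sn_\Gamma$. As in the
Lindeberg arguments of \cite{Bol,Rol,Guo,FKS}, the unused variance provides
Gaussian smoothing. We keep only half of it for this purpose. The other half
drives a diffusion which imitates the smoothed martingale, and the main error is
the integrated drift of this diffusion. The drift is a divergence, so its
integral is the sum of a forward and a backward martingale, as in the
decomposition of Lyons and Zheng \cite{LZ}. This gives the square root. For
independent summands, different martingale structures are used to a similar end
in \cite{EMZ,FSWW}.

Section~\ref{s:proofs} reduces the main theorems to this case.
Section~\ref{s:opt} proves the lower bounds, and Section~\ref{s:open} lists what
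remains open. Two facts about matrices are proved in the Appendix.

\subsection{Preliminaries: N-functions, a tail profile, and martingale
inequalities}\label{ss:prel}

We use the Orlicz notation of \cite{Guo}. An \emph{N-function} is a convex
$\psi:[0,\infty)\to[0,\infty)$, positive on $(0,\infty)$, such that $\psi(x)/x$
tends to $0$ at $0$ and to $\infty$ at $\infty$. The relation
$\psi_1\preccurlyeq\psi_2$ means that $\psi_2/\psi_1$ is non-decreasing. Set
\[
\norm{Y}_\psi=\inf\Big\{c>0:\sum_{i=1}^nE\psi(|Y_i|/c)\le n\Big\},\qquad
L_\psi=\frac{\norm{Y}_\psi}{s_n}\,\psi^{-1}(n).
\]
For $\psi=x^p$ this is $L_p$. Throughout the paper,
\[
r\ge1\qquad\text{and}\qquad m=r\vee2 .
\]

\begin{definition}
Suppose $\sum_iE|Y_i|^m<\infty$. For $u>0$, the \emph{tail profile} $\ell(u)$ is
the unique $a>0$ such that
\[
\sum_{i=1}^nE\big(|Y_i|^m-a^m\big)_+=ua^m .
\]
\end{definition}

The function $\ell$ is non-increasing, and $\ell(u)\le a$ as soon as the left
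side above is at most the right side. If $\psi\succcurlyeq x^m$, then
\begin{equation}\label{eq:ell-psi}
\ell(u)\le\norm{Y}_\psi\,\psi^{-1}(n/u).
\end{equation}
Indeed, if $a$ is the right side of \eqref{eq:ell-psi}, then
$(y/a)^m\le\frac un\psi(y/\norm{Y}_\psi)$ for $y>a$. We will often use
\begin{equation}\label{eq:2m}
(y^2-a^2)_+\le a^{2-m}(y^m-a^m)_+,\qquad y\ge0,\ a>0.
\end{equation}
Taking $a=\ell(n)$ and $y=|Y_i|$, and summing the expectations, we find
\begin{equation}\label{eq:sn}
s_n^2/n\le2\ell(n)^2\le2\ell(1)^2 .
\end{equation}

We need three known inequalities, all free of the dimension. If $M$ is a
continuous local martingale in $\R^d$ with $M_0=0$, $\{D_i\}$ is an mds in
$\R^d$, and $k\ge1$, then
\begin{align}
\norm{M_T}_k&\lesssim\sqrt k\,\norm{\tr\qv{M}_T}_{k/2}^{1/2},\label{eq:bdg}\\
\norm[\Big]{\sum_iD_i}_k&\lesssim\sqrt k\,\norm[\Big]{\sum_iE_i|D_i|^2}_{k/2}^{1/2}
+k\norm[\big]{\max_i|D_i|}_k,\label{eq:ros}\\
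\norm[\Big]{\sum_iD_i}_m^2&\le(m-1)\sum_i\norm{D_i}_m^2.\label{eq:smooth}
\end{align}
For $k\ge2$, see \cite{Davis,KS} for \eqref{eq:bdg} and \cite[Theorem~4.1]{Pin}
for \eqref{eq:ros}. For $1\le k<2$, both follow from the $L^2$ identity and
Lenglart's domination inequality \cite[Section~IV.4]{RY}. The real case of
\eqref{eq:smooth} is in \cite{Rio2}. The vector case follows by taking inner
products with an independent standard Gaussian vector. Note that
$\norm{U}_{k/2}^{1/2}=\norm{\sqrt U}_k$ is subadditive in $U\ge0$.

\section{Main results}\label{s:main}

For an N-function $\psi$, define
\begin{equation}\label{eq:Lstar}
L_\psi^*=\frac{\norm{Y}_\psi}{s_n}
\Big(\sum_{k=1}^n\frac{\psi^{-1}(n/k)^2}{k}\Big)^{1/2}.
\end{equation}
The term $k=1$ shows that $L_\psi\le L_\psi^*$. For $\psi=x^p$ we have
$L_\psi^*\asymp L_p\sqrt{p\wedge\log(en)}$.

\begin{theorem}[$\ww_r$ bounds]\label{t:1d}
Let $Y$ be a real mds, $r\ge1$, and $\psi\succcurlyeq x^{r\vee2}$ an N-function.
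\begin{enumerate}[(i)]
\item We have
\[
\ww_r(X_n,\sn)\lesssim rL_\psi+\sqrt r\,L_\psi^*
+\sqrt r\,\norm{V_n^2-1}_{r/2}^{1/2}.
\]
\item For $L=L_\psi$, and also for $L=L_\infty$,
\[
\ww_r(X_n,\sn)\lesssim L\Big(r+\sqrt{r\log(e+L^{-2})}\Big)
+\sqrt r\,\norm{V_n^2-1}_{r/2}^{1/2}.
\]
\item If moreover $\psi\preccurlyeq x^p$, then
\[
\ww_r(X_n,\sn)\lesssim\sqrt{rp}\,L_\psi+\sqrt r\,\norm{V_n^2-1}_{r/2}^{1/2}.
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{t:1d} follows from an estimate which holds in every dimension.

\begin{theorem}[$\ww_r$ bounds in $\R^d$]\label{t:d}
Let $r\ge1$ and let $Y$ be an mds in $\R^d$ with finite moments of order
$m=r\vee2$. Let $\Gamma\ge0$ be a deterministic matrix, and let
$\Delta=\tr|\qv{Y}_n-\Gamma|$ be the trace norm of $\qv{Y}_n-\Gamma$. For every
integer $N\ge1$,
\begin{equation}\label{eq:main}
\ww_r(S_n,\sn_\Gamma)\lesssim r\sqrt d\,\ell(d)
+\sqrt r\Big(d\sum_{k=1}^N\frac{\ell(dk)^2}{k}+\frac{\tr\Gamma}{N}\Big)^{1/2}
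+\sqrt r\,\norm{\Delta}_{r/2}^{1/2}.
\end{equation}
Consequently, for $m\le p<\infty$,
\begin{equation}\label{eq:d-p}
\ww_r(S_n,\sn_\Gamma)\lesssim\sqrt{rp}\;d^{1/2-1/p}
\Big(\sum_{i=1}^nE|Y_i|^p\Big)^{1/p}+\sqrt r\,\norm{\Delta}_{r/2}^{1/2},
\end{equation}
and if $|Y_i|\le\beta$ a.s.\ for all $i$, then
\begin{equation}\label{eq:d-inf}
\ww_r(S_n,\sn_\Gamma)\lesssim\beta\sqrt d\,
\bigg(r+\sqrt{r\log\Big(e+\frac{\tr\Gamma}{d\beta^2}\Big)}\bigg)
+\sqrt r\,\norm{\Delta}_{r/2}^{1/2}.
\end{equation}
\end{theorem}

A lower bound on the remaining variance compensates for weak integrability. The
next result is a square-function counterpart of \cite[Theorem~2.1]{FKS}.

\begin{theorem}[Elliptic case]\label{t:ell}
Let $r\ge1$ and $m=r\vee2$. Suppose $\qv{Y}_n=\Gamma$ a.s., with $\Gamma$
deterministic. Let $\Theta\ge0$ be a deterministic matrix such that
$\Pi_i=\Theta+\Gamma-\qv{Y}_{i-1}$ is a.s.\ invertible for $1\le i\le n$. Then
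\[
\ww_r(S_n,\sn_\Gamma)\lesssim
r\Big(\sum_{i=1}^n\norm{Y_i}_{2m}^2\norm{\Pi_i^{-1/2}Y_i}_{2m}^2\Big)^{1/2}
+\sqrt{r\tr\Theta}.
\]
In particular, if $\Gamma=I$, $\Sigma_i(Y)\ge\kappa I/n$ with $\kappa>0$, and
$\norm{Y_i}_{2m}\le A\sqrt{d/n}$ for all $i$, then
\begin{equation}\label{eq:ell}
\ww_r(S_n,\sn_I)\lesssim rA^2d\,\sqrt{\frac{\log(en)}{\kappa n}}.
\end{equation}
\end{theorem}

Our lower bounds hold for the weakest distance $\ww_1$, and for martingales in
which every conditional variance is deterministic. Given
$y_1\ge\dots\ge y_n>0$, let $\mathcal M(y)$ be the class of real mds with
\[
E_{n+1-k}[Y_{n+1-k}^2]=y_k^2\quad\text{and}\quad|Y_{n+1-k}|\le2y_k
\quad\text{a.s. for }1\le k\le n,
\]
and put $\Upsilon(y)=\big(\sum_{k=1}^ny_k^2/k\big)^{1/2}$.

\begin{proposition}[Optimality of the rates]\label{p:opt}
Let $n\ge1$.
\begin{enumerate}[(1)]
\item Every mds in $\mathcal M(y)$ satisfies
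$\ww_r(S_n,s_n\sn)\lesssim ry_1+\sqrt r\,\Upsilon(y)$ for all $r\ge1$. Some mds
in $\mathcal M(y)$ satisfies $\ww_1(S_n,s_n\sn)\gtrsim\Upsilon(y)$.
\item For every N-function $\psi\succcurlyeq x^2$ there is a real mds of length
$n$ with $V_n^2=1$, $\norm{Y}_\psi\le6$, $s_n^2\asymp n\psi^{-1}(1)^2$ and
$\ww_1(X_n,\sn)\gtrsim L_\psi^*$.
\item For every $d$ there is an mds of length $dn$ in $\R^d$ with $|Y_i|\le2$,
$\qv{Y}_{dn}=nI$ and $\ww_1(S_{dn},\sn_{nI})\gtrsim\sqrt{d\log(en)}$.
\end{enumerate}
\end{proposition}

\begin{remark}
\begin{enumerate}[(a)]
\item Take $y_k=1$. Among real mds with $|Y_i|\le2$ and $E_i[Y_i^2]=1$,
\[
\sup\ww_r(X_n,\sn)\asymp_r\sqrt{\frac{\log(en)}{n}}\qquad\text{for every }r\ge1.
\]
So the dependence on $n$ in \eqref{eq:ell} is optimal too. The logarithm that
\cite{FSWW} removed for independent vectors is necessary for martingales.
\item By (2), the worst-case order for $p\ge r\vee2$ is
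$L_p\sqrt{p\wedge\log(en)}$. Hence the typical $\ww_2$ rates of \cite{Guo} are
optimal for $2<p\le3$ and not for $p>3$. For $\psi=e^x-x-1$, the exact $\ww_1$
order is $\norm{Y}_\psi(\log en)^{3/2}/s_n$, while \eqref{eq:guo} typically gives
the exponent $2$.
\item The factor $r$ in the case $p=r$ of Theorem~\ref{t:1d}(iii) cannot be
improved. Take $n=\lceil\varepsilon r\rceil$ independent signs, with
$\varepsilon$ a small absolute constant and $r$ large. Then
$\ww_r(S_n,s_n\sn)\ge c\sqrt{nr}-n\gtrsim r$, whereas $s_nL_r=n^{1/r}\le2$.
\item The moment assumption in \eqref{eq:ell} is weaker than that in
\eqref{eq:fks} for $r>4/3$, and stronger for $r<4/3$.
\end{enumerate}
\end{remark}

\section{Martingales with \texorpdfstring{$\qv{Y}_n\le\Gamma$}{bounded total
conditional covariance}}\label{s:core}

In this section $\Gamma$ is deterministic and $\qv{Y}_n\le\Gamma$ a.s. Let
$0=K_0\le K_1\le\dots\le K_n$ be symmetric matrices, with $K_i$ measurable with
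respect to $\ff_{i-1}$. Set
\begin{equation}\label{eq:Lambda}
\Lambda_i=\tfrac12\big(\Gamma-\qv{Y}_i\big)+K_i,\qquad
q_i(y)=y^\top\Lambda_i^{-1}y .
\end{equation}

\begin{proposition}\label{p:core}
Assume that, a.s., $\Lambda_i$ is invertible and $q_i(Y_i)\le1/m$ for
$1\le i\le n$. Put $\mathcal E=\sqrt r\,\norm{\tr\Lambda_n}_{r/2}^{1/2}$.
\begin{enumerate}[(a)]
\item We have
\[
\ww_r(S_n,\sn_\Gamma)\lesssim\mathcal E
+m\Big(\sum_{i=1}^n\norm{Y_i}_{2m}^2\norm{q_i(Y_i)}_m\Big)^{1/2}.
\]
\item Suppose that $K_i=m\alpha_i^2I$ with $\alpha_i>0$, and $|Y_i|\le\alpha_i$,
for $1\le i\le n$. Then the assumption above holds automatically, and
\[
\ww_r(S_n,\sn_\Gamma)\lesssim\mathcal E+m\sqrt d\,\norm{\alpha_n}_m
+\sqrt m\,\norm{\Xi}_{m/2}^{1/2},\qquad
\Xi:=\sum_{i=1}^nE_i\big[|Y_i|^2q_i(Y_i)\big].
\]
\end{enumerate}
\end{proposition}

\subsection{One step as a diffusion}\label{ss:step}

Fix a centered law $\nu$ on $\R^d$ with covariance $\Sigma$, and a positive
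definite $\Lambda$ such that $q(y):=y^\top\Lambda^{-1}y\le1/m$ on the support of
$\nu$. In particular this support is compact. For $0\le t\le1$, let $\phi_t$ be
the centered Gaussian density with covariance $\Lambda(t)=\Lambda+(1-t)\Sigma/2$,
and put
\[
\rho_t(x)=\int\phi_t(x-\sqrt t\,y)\,\nu(\mathrm dy),\qquad
\mu_t(x)=\frac1{\rho_t(x)}\int y\,\phi_t(x-\sqrt t\,y)\,\nu(\mathrm dy).
\]
Thus $\rho_0$ is the density of $\sn_{\Lambda+\Sigma/2}$, and $\rho_1$ is that of
$\nu$ convolved with the law of $\sn_\Lambda$. Also
\begin{equation}\label{eq:score}
\nabla\log\rho_t(x)=-\Lambda(t)^{-1}\big(x-\sqrt t\,\mu_t(x)\big).
\end{equation}
Define
\[
\sigma=(\Sigma/2)^{1/2},\qquad
b_t=\frac{\mu_t}{2\sqrt t}+\frac12\Sigma\nabla\log\rho_t .
\]
The vector $\mu_t(x)$ is the mean of $\nu$ tilted by
$\exp(\sqrt t\,y^\top\Lambda(t)^{-1}x-\frac t2y^\top\Lambda(t)^{-1}y)$. It is
smooth in $(\sqrt t,x)$ and vanishes at $t=0$. Its $x$-derivatives of order
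$j\ge1$ are $O(t^{j/2})$ uniformly in $x$, because the cumulants of the tilted
laws are bounded. Hence $b$ is smooth in $(\sqrt t,x)$ on $[0,1]\times\R^d$, and
its $x$-derivatives of every positive order are bounded.

Let $B$ be a standard Brownian motion in $\R^d$. Let $U_0$ have density $\rho_0$
and be independent of $B$. The equation
\begin{equation}\label{eq:sde}
U_t=U_0+\int_0^tb_s(U_s)\dd s+\sigma B_t
\end{equation}
is solved path by path by Picard iteration. Its solution is therefore a
measurable function of $(\nu,\Lambda,U_0,B)$.

Call $g=g_t(x,y)$ a \emph{field} if it is real or vector valued and smooth in
$(\sqrt t,x,y)$. For a field $g$ define, coordinate by coordinate,
\[
\DD g_t(x)=\frac1{\rho_t(x)}\int y\cdot\nabla_x\big(\rho_t(x)g_t(x,y)\big)\,
\nu(\mathrm dy).
\]
Part (iii) of the next lemma is a case of the classical time reversal of
diffusions \cite{HP,Par}. We include its short proof.

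\begin{lemma}\label{l:step}
\begin{enumerate}[(i)]
\item $U_t$ has density $\rho_t$ for $0\le t\le1$.
\item We have $b=\DD f$ for the field
\[
f_t(x,y)=\tfrac12\,y\,\big(1-R_t(x,y)\big),\qquad
R_t(x,y)=\frac1{\rho_t(x)}\int_0^1\phi_t(x-u\sqrt t\,y)\dd u .
\]
\item The process
$\bar B_s=B_{1-s}-B_1-\int_{1-s}^1\sigma\nabla\log\rho_t(U_t)\dd t$,
$0\le s\le1$, is a Brownian motion in the filtration $\mathcal G_s$ generated by
$U_{1-s}$ and $\{B_u-B_{1-s}:1-s\le u\le1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Differentiating the definition of $\rho_t$ gives
\[
\partial_t\rho_t=-\tfrac14\tr(\Sigma\nabla^2\rho_t)
-\frac{\dv(\rho_t\mu_t)}{2\sqrt t}
=\tfrac14\tr(\Sigma\nabla^2\rho_t)-\dv(\rho_tb_t),
\]
which is the forward equation of \eqref{eq:sde}. Fix $T\le1$ and
$h\in C_c^\infty(\R^d)$. By the regularity of $b$, the function
$u_t(x)=E[h(U_T)|U_t=x]$ is a classical solution of the backward equation on
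$[0,T]$, with bounded $x$-derivatives. Since $\rho_t$ has Gaussian decay,
integration by parts shows that $\int u_t\rho_t$ is constant in $t$. Hence
$Eh(U_T)=\int h\rho_T$.

(ii) We have $y\cdot\nabla_x(\rho_tR_t)=(\phi_t(x)-\phi_t(x-\sqrt t\,y))/\sqrt t$.
Since $\nu$ is centered, it follows that
$2\rho_t\DD f_t=\Sigma\nabla\rho_t+\rho_t\mu_t/\sqrt t$.

(iii) Let $t_0<T$ and let $h,u$ be as in (i). By It\^o's formula,
$h(U_T)=u_{t_0}(U_{t_0})+\int_{t_0}^T\sigma\nabla u_t(U_t)\cdot\mathrm dB_t$.
Using (i) and integrating by parts,
\[
E\big[h(U_T)(B_T-B_{t_0})\big]
=\int_{t_0}^T\!\!\int\sigma\nabla u_t\,\rho_t\dd x\dd t
=-E\Big[h(U_T)\int_{t_0}^T\sigma\nabla\log\rho_t(U_t)\dd t\Big].
\]
So $\bar B_{1-t_0}-\bar B_{1-T}$ has mean zero given $U_T$. The increments of $B$
after $T$ are independent of the past, so it also has mean zero given
$\mathcal G_{1-T}$. Thus $\bar B$ is a continuous martingale with quadratic
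variation $sI$, and L\'evy's theorem applies.
\end{proof}

\begin{lemma}\label{l:R}
Let $z=z_t(x,y)=y^\top\Lambda(t)^{-1}x$ and
$\epsilon=\epsilon_t(x,y)=(z^2+q(y))e^{|z|}$. For $y$ in the support of $\nu$,
\begin{gather}
|R_t(x,y)-1|\le2|z|+\epsilon+\int\epsilon_t(x,y')\,\nu(\mathrm dy'),
\label{eq:R}\\
\norm{z_t(U_t,y)}_m\lesssim\sqrt{mq(y)},\qquad
\norm{\epsilon_t(U_t,y)}_m\lesssim mq(y).\label{eq:zmom}
\end{gather}
Moreover, the field $g=|y|^2z$ satisfies
\begin{equation}\label{eq:Dg}
2\,\DD g_t(x)\le\int|y|^2\big(3q(y)-z^2\big)\,\nu(\mathrm dy).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde q=y^\top\Lambda(t)^{-1}y$, so that $\tilde q\le q(y)$. For
$0\le v\le1$, the ratio
$e_v=\phi_t(x-vy)/\phi_t(x)=\exp(vz-v^2\tilde q/2)$ satisfies
\[
|e_v-1-vz|\le|e^{vz}-1-vz|+e^{vz}\tilde q/2\le\epsilon/2 .
\]
Let $\varrho=\rho_t(x)/\phi_t(x)=\int e_{\sqrt t}\dd\nu$. Since $\int z\dd\nu=0$,
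we get $|\varrho-1|\le\frac12\int\epsilon\dd\nu$, and Jensen's inequality gives
$\varrho\ge e^{-1/(2m)}\ge\frac12$. Now \eqref{eq:R} follows from
$R_t-1=\varrho^{-1}(\int_0^1e_{u\sqrt t}\dd u-\varrho)$.

By Lemma~\ref{l:step}(i), $z_t(U_t,y)$ has the law of
$\sqrt t\,y^\top\Lambda(t)^{-1}Y'+\sqrt{\tilde q}\,\sn$, where $Y'\sim\nu$ is
independent of $\sn$. By Cauchy--Schwarz, this is at most $\sqrt{q(y)}(1+|\sn|)$
in absolute value. This gives the first bound in \eqref{eq:zmom}. The second
follows from
\[
\norm{\epsilon_t(U_t,y)}_m\le2q(y)\,\norm{(1+|\sn|)^2}_{2m}\,
\norm{e^{(1+|\sn|)/\sqrt m}}_{2m}\lesssim mq(y).
\]

Finally, by \eqref{eq:score},
\[
\rho_t^{-1}\,y\cdot\nabla_x(\rho_tz)
=\tilde q-z^2+\sqrt t\,z\;y^\top\Lambda(t)^{-1}\mu_t(x).
\]
By convexity $q(\mu_t(x))\le1$. Hence the last term is at most
$|z|\sqrt{q(y)}\le(z^2+q(y))/2$, which proves \eqref{eq:Dg}.
\end{proof}

\subsection{The coupling, and a forward-backward estimate}

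Let $\nu_i$ be the conditional law of $Y_i$ given $\ff_{i-1}$. Let $H_i$ be the
list of all $Y_j$ with $j\le i$ and all $(\nu_j,K_j)$ with $j\le(i+1)\wedge n$.
It takes values in a Polish space, and $H_0$ is deterministic. Given $H_{i-1}$,
the law of $Y_i$ is $\nu_i$. All quantities in Proposition~\ref{p:core} depend
only on the law of $H_n$, so we may construct $H_n$ afresh. A superscript $i$
marks the objects of Subsection~\ref{ss:step} built from
$(\nu,\Lambda)=(\nu_i,\Lambda_i)$.

Take independent standard Brownian motions $B^i,\tilde B^i$ and uniform variables
$\chi_i$, for $1\le i\le n$, and an independent vector $\xi_0\sim\sn_{\Gamma/2}$.
We construct $(H_i,\xi_i)$ recursively so that
\begin{equation}\label{eq:inv}
H_i\text{ has the correct law, and }\xi_i\sim\sn_{\Lambda_i}\text{ given }H_i .
\end{equation}
This holds for $i=0$. Given $(H_{i-1},\xi_{i-1})$, put
\[
U^i_0=\xi_{i-1}+(K_i-K_{i-1})^{1/2}\tilde B^i_1 .
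\]
Conditionally on $H_{i-1}$, this vector is centered Gaussian with covariance
$\Lambda_i+\Sigma_i(Y)/2$, so it has density $\rho_0^i$. Let $U^i$ solve
\eqref{eq:sde} with $b^i,\sigma^i,B^i$. By Lemma~\ref{l:step}(i), the pair
$(H_{i-1},U_1^i)$ has the law of $(H_{i-1},Y_i+\Lambda_i^{1/2}\sn_I)$ in the
original model, with $\sn_I$ independent of $H_n$. The transfer theorem
\cite[Theorem~6.10]{Kal} now gives $H_i$ as a measurable function of
$(H_{i-1},U_1^i,\chi_i)$, extending $H_{i-1}$, such that $(H_i,U_1^i)$ has the
law of $(H_i,Y_i+\Lambda_i^{1/2}\sn_I)$. Then \eqref{eq:inv} holds with
$\xi_i=U_1^i-Y_i$.

For fields $g^i$ depending measurably on $H_{i-1}$, define
\[
\mathcal I(g)=\sum_{i=1}^n\int_0^1\DD^ig^i_t(U_t^i)\dd t,\qquad
[g]=\sum_{i=1}^n\int_0^1\!\!\int|g_t^i(U_t^i,y)|^2\,\nu_i(\mathrm dy)\dd t .
\]

\begin{lemma}\label{l:couple}
With $f$ as in Lemma~\ref{l:step}(ii), we have
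$\ww_r(S_n,\sn_\Gamma)\le\norm{\mathcal I(f)}_m+C\mathcal E$.
\end{lemma}

\begin{proof}
Take a further independent $\sn_I$, and put
\[
\xi'=\big(\tfrac12(\Gamma-\qv{Y}_n)\big)^{1/2}\sn_I,\qquad
G=\xi_0+\sum_{i=1}^n\sigma^iB_1^i+\xi' .
\]
Each summand of $G$ is centered Gaussian given everything constructed before it,
and the conditional covariances add up to $\Gamma$. Let $G_j$ and $\Gamma_j$ be
the partial sums of the summands and of their conditional covariances. For
$\theta\in\R^d$, the sequence
$\exp(\ii\theta\cdot G_j+\frac12\theta^\top\Gamma_j\theta)$ is a bounded
martingale of mean one. Hence $G\sim\sn_\Gamma$.

Summing the identities $Y_i+\xi_i=U_1^i$ and using Lemma~\ref{l:step}(ii), we get
\[
S_n-G=\mathcal I(f)+\sum_{i=1}^n(K_i-K_{i-1})^{1/2}\tilde B_1^i-\xi_n-\xi'.
\]
By \eqref{eq:bdg} and \eqref{eq:inv}, each of the last three terms has $L^r$ norm
at most $C\mathcal E$.
\end{proof}

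The next lemma takes the place of the triangle inequality in Lindeberg's method.

\begin{lemma}\label{l:fb}
For all fields $g^i$ as above and all $k\ge1$, we have
$\norm{\mathcal I(g)}_k\lesssim\sqrt k\,\norm{[g]^{1/2}}_k$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Fix $i$, condition on $H_{i-1}$, and drop the index $i$. Suppose
first that $g$ is real valued. Let $\sigma^+$ be the pseudo-inverse of $\sigma$,
and put
\[
F_t(x)=\int\sigma^+y\,g_t(x,y)\,\nu(\mathrm dy).
\]
Since $\nu$ is carried by the range of $\sigma$, we have
$\DD g_t=\rho_t^{-1}\dv(\rho_t\sigma F_t)$. For a unit vector $e$ we have
$\int(e\cdot\sigma^+y)^2\dd\nu\le2$. So Cauchy--Schwarz gives the Bessel-type
bound
\begin{equation}\label{eq:bessel}
|F_t(x)|^2\le2\int g_t(x,y)^2\,\nu(\mathrm dy).
\end{equation}
(Bessel's inequality also serves to avoid dimensional factors in \cite{FSWW}.)

Consider the It\^o integrals $\int_0^1F_t(U_t)\cdot\mathrm dB_t$ and
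$\int_0^1F_{1-s}(U_{1-s})\cdot\mathrm d\bar B_s$. Their Riemann sums, along a
partition $\{t_j\}$ and its reflection, add up to
\[
-\sum_j\big(F_{t_{j+1}}(U_{t_{j+1}})-F_{t_j}(U_{t_j})\big)\cdot
(B_{t_{j+1}}-B_{t_j})
-\sum_jF_{t_{j+1}}(U_{t_{j+1}})\cdot
\int_{t_j}^{t_{j+1}}\sigma\nabla\log\rho_t(U_t)\dd t .
\]
By It\^o's formula, $F_t(U_t)$ is a continuous semimartingale and the first sum
converges in probability to $\int_0^1\dv(\sigma F_t)(U_t)\dd t$. Therefore
\begin{equation}\label{eq:fb}
-\int_0^1\DD g_t(U_t)\dd t
=\int_0^1F_t(U_t)\cdot\mathrm dB_t+\int_0^1F_{1-s}(U_{1-s})\cdot\mathrm d\bar B_s .
\end{equation}
For vector valued $g$ we apply this to each coordinate.

{\bf Step 2.} Join the forward integrals in \eqref{eq:fb} in the order
$i=1,\dots,n$. The result is a continuous local martingale in the filtration of
the construction.

Join the backward integrals in the order $i=n,\dots,1$. Let $\mathcal R_i$ be
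generated by $\chi_i$ and $\{B^j,\tilde B^j,\chi_j:j>i\}$. On the piece with
index $i$, use the filtration $\mathcal H^i_s$ generated by $H_{i-1}$,
$\mathcal G_s^i$ and $\mathcal R_i$. Since $\mathcal R_i$ is independent of
$(H_{i-1},U^i,B^i)$, Lemma~\ref{l:step}(iii) shows that $\bar B^i$ is a Brownian
motion in this filtration. For $i\ge2$, the variables $H_{i-1}$ and $U_0^i$ are
functions of $(H_{i-2},U_1^{i-1},\chi_{i-1},\tilde B^i)$. Hence
$\mathcal H^i_1\subset\mathcal H_0^{i-1}$, and the pieces form a single
filtration. So the joined backward integrals are also a continuous local
martingale.

By \eqref{eq:bessel}, the quadratic variation of each of these two local
martingales has trace at most $2[g]$. Now apply \eqref{eq:bdg} to both.
\end{proof}

\subsection{Proof of Proposition~\ref{p:core}}

Put $k=m/2\ge1$. By Lemmas~\ref{l:couple} and \ref{l:fb},
\begin{equation}\label{eq:red}
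\ww_r(S_n,\sn_\Gamma)\lesssim\mathcal E+\sqrt m\,\norm{[f]}_k^{1/2}.
\end{equation}

(a) Use \eqref{eq:R}, \eqref{eq:zmom}, the bound $mq_i\le1$, and Minkowski's
inequality. Given $H_{i-1}$, the $i$-th term of $[f]$ has $L^k$ norm at most
\[
Cm\Big(E_i\big[|Y_i|^2q_i(Y_i)\big]+E_i|Y_i|^2\;E_i[q_i(Y_i)]\Big).
\]
By Jensen and Cauchy--Schwarz, the $L^k$ norm of this expression is at most
$Cm\norm{Y_i}_{2m}^2\norm{q_i(Y_i)}_m$. Sum over $i$ and insert into
\eqref{eq:red}.

(b) We may assume $\norm{\alpha_n}_m<\infty$. By \eqref{eq:R},
$[f]\lesssim Q+\sum_i\alpha_i^2\zeta_i$, where
\[
Q=\sum_{i=1}^n\int_0^1\!\!\int|y|^2z^i_t(U_t^i,y)^2\,\nu_i(\mathrm dy)\dd t,
\qquad
\zeta_i=\int_0^1\!\!\int\epsilon^i_t(U_t^i,y)^2\,\nu_i(\mathrm dy)\dd t .
\]
By \eqref{eq:zmom}, $E[\zeta_i^k|H_{i-1}]^{1/k}\le w_i:=Cm^2E_i[q_i(Y_i)^2]$.
Lemma~\ref{l:trace} in the Appendix, with $\delta=1$, gives
$\sum_iw_i\le w:=4Cmd$ a.s. Omit the terms with $w_i=0$. By H\"older's
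inequality,
\[
E\Big(\sum_i\alpha_i^2\zeta_i\Big)^k
\le w^{k-1}E\sum_iw_i^{1-k}\alpha_i^m\zeta_i^k
\le w^{k-1}E\sum_iw_i\alpha_i^m\le w^kE\alpha_n^m .
\]
That is, $\norm{\sum_i\alpha_i^2\zeta_i}_k\lesssim md\norm{\alpha_n}_m^2$.

To bound $Q$, take $g^i=|y|^2z^i$. Then $[g]\le\alpha_n^2Q$, and \eqref{eq:Dg}
gives $Q\le3\Xi-2\mathcal I(g)$. By Lemma~\ref{l:fb} and Cauchy--Schwarz,
\[
\norm{Q}_k\le3\norm{\Xi}_k+C\sqrt m\,\norm{\alpha_n}_m\norm{Q}_k^{1/2}.
\]
Since $\norm{Q}_k<\infty$ by \eqref{eq:zmom}, this yields
$\norm{Q}_k\lesssim\norm{\Xi}_k+m\norm{\alpha_n}_m^2$. Altogether
$\norm{[f]}_k\lesssim\norm{\Xi}_k+md\norm{\alpha_n}_m^2$, and \eqref{eq:red}
completes the proof. \qed

\section{Proofs of the main \texorpdfstring{$\ww_r$}{Wasserstein} bounds}
\label{s:proofs}

We will twice use the following facts about truncation. Given events
$A_i\in\ff_i$, put
\[
Z_i=Y_i\ind{A_i}-E_i[Y_i\ind{A_i}],\qquad t_i=E_i\big[|Y_i|^2\ind{A_i^c}\big].
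\]
Then $Z$ is an mds. Since $E_i[Y_i\ind{A_i}]=-E_i[Y_i\ind{A_i^c}]$, we have
\begin{equation}\label{eq:trunc}
\Sigma_i(Z)\le\Sigma_i(Y),\qquad\tr\big(\Sigma_i(Y)-\Sigma_i(Z)\big)\le2t_i,
\qquad E_i|Y_i-Z_i|^2\le t_i .
\end{equation}

\subsection{A modified martingale}

Truncating a martingale and then adjusting its total variance is a standard
reduction \cite{Dvo,Hae,Guo}. We change both operations. The truncation level
increases predictably with the accumulated tail moments, which is what makes $m$
moments sufficient. Instead of stopping the martingale, we project out the
directions in which $\Gamma$ has been used up. Projections of this kind also
appear in the martingale embeddings of \cite{EMZ}.

\begin{proposition}\label{p:mod}
In the setting of Theorem~\ref{t:d}, let $a=\ell(d)$. There are a predictable
sequence $0<\alpha_1\le\dots\le\alpha_n$ with $\norm{\alpha_n}_m\le3a$, and an
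mds $\hat Y$ with sum $\hat S_n$, such that:
\begin{enumerate}[(a)]
\item $|\hat Y_i|\le4\alpha_i$ and $|\hat Y_i|\le|Y_i|+E_i|Y_i|$;
\item $\qv{\hat Y}_n\le\Gamma$ and
$\tr(\Gamma-\qv{\hat Y}_n)\le\Delta+4d\alpha_n^2$;
\item $\norm{S_n-\hat S_n}_r\lesssim\sqrt r\,\norm{\Delta}_{r/2}^{1/2}
+r\sqrt d\,a$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1.} Let $T_i=d^{-1}\sum_{j\le i}E_j(|Y_j|^m-a^m)_+$, so that
$ET_n=a^m$. Let $\alpha_i$ be the smallest of the numbers $a,2a,4a,\dots$ with
$\alpha_i^m\ge T_i$. Then $\alpha_n^m\le a^m+2^mT_n$, and so
$\norm{\alpha_n}_m\le3a$.

Define $Z_i$ and $t_i$ from the events $A_i=\{|Y_i|\le2\alpha_i\}$. For
$\alpha\ge a$ and $y>2\alpha$, \eqref{eq:2m} gives
$y^2\le\frac43\alpha^{2-m}(y^m-a^m)$. Fix a value $\alpha$ taken by the sequence
$\{\alpha_i\}$, and let $i^*$ be the last index at which it is taken. Then
\[
\sum_{i:\alpha_i=\alpha}t_i\le\tfrac43\alpha^{2-m}d\,T_{i^*}\le\tfrac43d\alpha^2 .
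\]
Summing the geometric series over $\alpha\le\alpha_n$, we obtain
\begin{equation}\label{eq:ti}
\sum_{i=1}^nt_i\le2d\alpha_n^2 .
\end{equation}

{\bf Step 2.} Apply Lemma~\ref{l:proj} in the Appendix to $\Gamma$ and
$\Sigma_i=\Sigma_i(Y)$. It gives predictable matrices $0\le P_i\le I$. Put
$\hat Y_i=P_iZ_i$. Then (a) is clear, and
$\qv{\hat Y}_n\le\sum_iP_i\Sigma_iP_i\le\Gamma$. Since $I-P_i^2\le2(I-P_i)$,
Lemma~\ref{l:proj} and \eqref{eq:trunc} give
\[
\tr(\Gamma-\qv{\hat Y}_n)
\le\tr(\Gamma-\qv{Y}_n)+2\tr(\qv{Y}_n-\Gamma)_++2\sum_it_i=\Delta+2\sum_it_i .
\]
With \eqref{eq:ti}, this proves (b).

{\bf Step 3.} Write $Y_i-\hat Y_i=(I-P_i)Y_i+P_i(Y_i-Z_i)$. Since
$(I-P_i)^2\le I-P_i$,
\[
\sum_iE_i|Y_i-\hat Y_i|^2\le2\Delta+4d\alpha_n^2 .
\]
Also $|Y_i-\hat Y_i|\le|Y_i|+4\alpha_n$, and
\[
E\max_i|Y_i|^m\le a^m+\sum_iE(|Y_i|^m-a^m)_+=(1+d)a^m .
\]
As $(1+d)^{1/m}\le\sqrt{2d}$, (c) follows from \eqref{eq:ros}.
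\end{proof}

\subsection{Proofs of Theorems~\ref{t:1d} and \ref{t:d}}

\begin{proof}[Proof of Theorem~\ref{t:d}]
{\bf Step 1.} Apply Proposition~\ref{p:core}(b) to $\hat Y$, with $4\alpha_i$ in
place of $\alpha_i$. In this proof $\Lambda_i,q_i,\nu_i$ and $\Xi$ refer to
$\hat Y$. By Proposition~\ref{p:mod}(b),
$\tr\Lambda_n\lesssim\Delta+md\alpha_n^2$. Using Proposition~\ref{p:mod}(c) and
$m\le2r$, we get
\[
\ww_r(S_n,\sn_\Gamma)\lesssim r\sqrt d\,\ell(d)
+\sqrt r\,\norm{\Delta}_{r/2}^{1/2}+\sqrt r\,\norm{\Xi}_{m/2}^{1/2}.
\]
Choose the integer $J$ with $2^J\le N<2^{J+1}$, and let $a_j=\ell(d2^j)$. Since
$\ell$ is non-increasing, $\sum_{j=0}^Ja_j^2\le2\sum_{k=1}^N\ell(dk)^2/k$. So
\eqref{eq:main} will follow from
\begin{equation}\label{eq:Xi}
\norm{\Xi}_{m/2}\le72d\sum_{j=0}^Ja_j^2+\frac{\tr\Gamma}{N}.
\end{equation}

{\bf Step 2.} We introduce a random version of the tail profile:
\[
\Phi(a)=\sum_i\int\big(|y/2|^2-a^2\big)_+\nu_i(\mathrm dy),\qquad
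\hat a_j=\inf\{a>0:\Phi(a)\le d2^ja^2\}.
\]
The sequence $\hat a_j$ is non-increasing, and $\Phi(\hat a_j)\le d2^j\hat a_j^2$
by continuity. Fix $j$ and put
\[
T=\frac1{d2^j}\sum_i\int\big(|y/2|^m-a_j^m\big)_+\nu_i(\mathrm dy).
\]
The function $s\mapsto(s^m-a_j^m)_+$ is convex and non-decreasing on
$[0,\infty)$. So Proposition~\ref{p:mod}(a) and Jensen's inequality give
$ET\le(d2^j)^{-1}\sum_iE(|Y_i|^m-a_j^m)_+=a_j^m$. For $a=a_j\vee T^{1/m}$,
\eqref{eq:2m} gives $\Phi(a)\le a^{2-m}d2^jT\le d2^ja^2$. Hence
$\hat a_j\le a_j\vee T^{1/m}$, and
\begin{equation}\label{eq:ahat}
\norm{\hat a_j^2}_{m/2}\le2a_j^2 .
\end{equation}

{\bf Step 3.} We now argue for a fixed outcome. Let
\[
D_{ij}=\{y:2^{-j-1}<q_i(y)\le2^{-j}\},\qquad
Q_j=\sum_i\int_{D_{ij}}q_i\dd\nu_i .
\]
If $q>2^{-j-1}$ then $q\le2q^{1+1/(j+1)}$. Thus Lemma~\ref{l:trace}, with
$\delta=1/(j+1)$, yields
\[
Q_0+\dots+Q_j\le8d(j+1)\qquad\text{for all }j\ge0 .
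\]
Since $\hat a_j$ is non-increasing, summation by parts gives
$\sum_{j\le J}\hat a_j^2Q_j\le8d\sum_{j\le J}\hat a_j^2$. Next, from
$|y|^2\le4\hat a_j^2+4(|y/2|^2-\hat a_j^2)_+$,
\[
\sum_i\int_{D_{ij}}|y|^2q_i\dd\nu_i
\le4\hat a_j^2Q_j+4\cdot2^{-j}\Phi(\hat a_j)\le4\hat a_j^2(Q_j+d).
\]
The sets $\{q_i\le2^{-J-1}\}$ contribute at most
$2^{-J-1}\tr\qv{\hat Y}_n\le\tr\Gamma/N$ to $\Xi$. Therefore
\[
\Xi\le36d\sum_{j=0}^J\hat a_j^2+\frac{\tr\Gamma}{N}.
\]
With \eqref{eq:ahat}, this proves \eqref{eq:Xi} and hence \eqref{eq:main}.

{\bf Step 4.} By \eqref{eq:ell-psi} with $\psi=x^p$, we have
$\ell(u)^p\le u^{-1}\sum_iE|Y_i|^p$. Since $\sum_kk^{-1-2/p}\le1+p/2$ and
$r\le p$, letting $N\to\infty$ gives \eqref{eq:d-p}. For \eqref{eq:d-inf}, use
$\ell\le\beta$ and $N=1\vee\lceil\tr\Gamma/(d\beta^2)\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1d}]
By scaling, let $s_n=1$. We may assume that $L_\psi$ (or $L_\infty$) is finite.
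Apply \eqref{eq:main} with $d=1$ and $\Gamma=1$, so that $\Delta=|V_n^2-1|$. For
(i), take $N=n$ and use \eqref{eq:ell-psi} and \eqref{eq:sn}. For (ii), use
$\ell(k)\le L$ for $k\ge1$ and take $N=\lceil L^{-2}\rceil$. In (iii) we
necessarily have $p\ge m$, and $\psi^{-1}(n/k)\le k^{-1/p}\psi^{-1}(n)$. Hence
$L_\psi^*\le\sqrt p\,L_\psi$, and (iii) follows from (i).
\end{proof}

\subsection{Proof of Theorem~\ref{t:ell} (elliptic case)}

Let $\gamma^2=\sum_i\norm{Y_i}_{2m}^2\norm{\Pi_i^{-1/2}Y_i}_{2m}^2$. Define $Z_i$
from the events $A_i=\{|\Pi_i^{-1/2}Y_i|\le1/(4\sqrt m)\}$. Since
$\ind{A_i^c}\le4\sqrt m\,|\Pi_i^{-1/2}Y_i|$, we have
$\sum_i\norm{Y_i\ind{A_i^c}}_m^2\le16m\gamma^2$. By \eqref{eq:smooth} and
\eqref{eq:trunc},
\[
\norm[\Big]{\sum_i(Y_i-Z_i)}_m\lesssim m\gamma,\qquad
\qv{Z}_n\le\Gamma,\qquad
\norm{\tr(\Gamma-\qv{Z}_n)}_{m/2}\lesssim m\gamma^2 .
\]
The matrix $\Pi_i$ is predictable, so $|\Pi_i^{-1/2}Z_i|^2\le1/(4m)$. In
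particular $\Sigma_i(Z)\le\Pi_i/2$. Form $\Lambda_i$ as in \eqref{eq:Lambda} from
$Z$, with $K_i=\Theta/2$ for $i\ge1$. Then
\[
\Lambda_i\ge\tfrac12\big(\Pi_i-\Sigma_i(Z)\big)\ge\tfrac14\Pi_i,\qquad
q_i(Z_i)\le4|\Pi_i^{-1/2}Z_i|^2\le1/m .
\]
Moreover $\norm{Z_i}_{2m}\le2\norm{Y_i}_{2m}$ and
$\norm{\Pi_i^{-1/2}Z_i}_{2m}\le2\norm{\Pi_i^{-1/2}Y_i}_{2m}$. So
Proposition~\ref{p:core}(a) gives
$\ww_r(\sum_iZ_i,\sn_\Gamma)\lesssim m\gamma+\sqrt{r\tr\Theta}$, and the first
claim follows. For \eqref{eq:ell}, take $\Theta=0$ and use
$\Pi_i\ge\kappa(n-i+1)I/n$. \qed

\section{Optimality of the rates: Proof of Proposition~\ref{p:opt}}\label{s:opt}

We need two examples. The first accounts for the largest step $y_1$.

\begin{example}\label{ex:lattice}
Let the first $n-1$ steps be independent symmetric signs multiplied by
$y_n,\dots,y_2$. In the last step, first round $S_{n-1}$ without bias to one of
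the two neighboring points of $y_1\Z$. This has some conditional variance
$v\le y_1^2/4$. Then, independently of the rounding, add $y_1$ or $-y_1$ with
probability $(1-v/y_1^2)/2$ each, and $0$ otherwise. The resulting mds belongs to
$\mathcal M(y)$, and $S_n\in y_1\Z$.
\end{example}

The second example is a multiscale version of the one in \cite[Section~5]{Guo}.
There, a single step is skewed according to a periodic function of the current
position, and the effect is detected by a sine. We use the same skewed variable,
with one frequency for each scale.

\begin{example}\label{ex:multi}
Let $M\ge16$ be an integer, to be fixed as an absolute constant. Let
$M^J\le n<M^{J+1}$, and put $b_j=y_{M^j}$ for $0\le j\le J$. Define
\[
\mathcal J=\{1\le j\le J:\ 2^jb_j\ge2^ib_i\text{ for all }0\le i\le j\},\qquad
\gamma^2=\sum_{j\in\mathcal J}b_j^2 .
\]
For $j\in\mathcal J$, let $I_j=\{k:M^{j-1}<k\le M^j\}$, and choose
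$\omega_j\in\{2^l:l\in\Z\}$ with
\begin{equation}\label{eq:omega}
M^{1/4-j/2}\le\omega_jb_j<2M^{1/4-j/2}.
\end{equation}
Let $\eta_k$ be i.i.d.\ with $P(\eta_k=\frac12)=\frac45$ and
$P(\eta_k=-2)=\frac15$. Their first three moments are $0,1,-\frac32$. We index
the position by the number of steps still to be made:
\[
Z_n=0,\qquad Z_{k-1}=Z_k+y_k\varepsilon_k\eta_k,\qquad S_n=Z_0 .
\]
Here $\eta_k$ is independent of the past and of the sign
$\varepsilon_k\in\{-1,1\}$. Given the past, $\varepsilon_k$ has mean
$\theta_k=\cos(\omega_jZ_k)$ if $k\in I_j$ for some $j\in\mathcal J$, and mean
$\theta_k=0$ otherwise. This mds belongs to $\mathcal M(y)$.
\end{example}

\begin{lemma}\label{l:sin}
If $M$ is a large enough absolute constant, then in Example~\ref{ex:multi}
\[
E\sin(\omega_jS_n)\ge\omega_jb_j/64\qquad\text{for all }j\in\mathcal J .
\]
\end{lemma}

\begin{proof}
For $\omega>0$, let $\delta_k(\omega)$ be the conditional expectation of
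$e^{\ii\omega y_k\varepsilon_k\eta_k}-e^{-\omega^2y_k^2/2}$ given the past. By
Taylor's formula,
\begin{equation}\label{eq:delta}
|\delta_k(\omega)|\lesssim\omega^3y_k^3,\qquad
\big|\delta_k(\omega)-\tfrac{\ii}{4}\theta_k\omega^3y_k^3\big|
\lesssim\omega^4y_k^4 .
\end{equation}
Let $v_k=y_1^2+\dots+y_k^2$, with $v_0=0$. Iterating over the steps gives, for
$0\le l\le n$,
\begin{equation}\label{eq:char}
Ee^{\ii\omega Z_l}=e^{-\omega^2(v_n-v_l)/2}
+\sum_{k>l}e^{-\omega^2(v_{k-1}-v_l)/2}\,
E\big[e^{\ii\omega Z_k}\delta_k(\omega)\big].
\end{equation}
Fix $j\in\mathcal J$. Write $\omega=\omega_j$, $x_k=\omega^2v_k/2$ and
$\tau=\omega b_j$. By \eqref{eq:omega}, $\tau\le2M^{-1/4}\le1$.

{\bf Step 1.} For $k>M^{j-1}$ we have $y_k\le b_{j-1}\le2b_j$. So
$\omega y_k\le2\tau$ and $x_k-x_{k-1}\le2$. Comparison with an integral gives
\begin{equation}\label{eq:coarse}
\sum_{k>l}e^{-x_{k-1}}\omega^3y_k^3\lesssim\tau e^{-x_l}
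\qquad\text{for }l\ge M^{j-1}.
\end{equation}
For the other indices, the definition of $\mathcal J$ and \eqref{eq:omega} give
\begin{equation}\label{eq:fine}
\sum_{k\le M^{j-1}}\omega^3y_k^3\le\tau^3\sum_{i=0}^{j-1}M^i8^{j-i+1}
\lesssim\tau^3M^{j-1}\lesssim\tau M^{-1/2}.
\end{equation}
For $k\le M^j$ we have $\omega y_k\ge\tau$. With \eqref{eq:fine} and
\eqref{eq:omega}, this shows
\begin{equation}\label{eq:x}
x_{M^{j-1}}\lesssim M^{-1/2},\qquad x_{M^j}\ge\sqrt M/2 .
\end{equation}

{\bf Step 2.} Let $l\in I_j$. Take the real part of \eqref{eq:char} at the
frequency $2\omega$. By \eqref{eq:delta} and \eqref{eq:coarse},
$E\cos(2\omega Z_l)\ge-C\tau$. Hence $E\cos^2(\omega Z_l)\ge\frac14$ for large
$M$. By \eqref{eq:delta} and the choice of $\theta_k$, for $k\in I_j$ and large
$M$,
\[
\operatorname{Im}E\big[e^{\ii\omega Z_k}\delta_k(\omega)\big]
\ge\omega^3y_k^3\Big(\frac14E\cos^2(\omega Z_k)-C\tau\Big)
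\ge\frac{\omega^3y_k^3}{32}\ge\frac{\tau}{16}(x_k-x_{k-1}).
\]

{\bf Step 3.} Take the imaginary part of \eqref{eq:char} with $l=0$. Use Step 2
on $I_j$, and \eqref{eq:coarse}--\eqref{eq:x} for the other indices. We get
\[
E\sin(\omega S_n)\ge\frac{\tau}{16}\int_{x_{M^{j-1}}}^{x_{M^j}}e^{-x}\dd x
-C\tau\big(M^{-1/2}+e^{-\sqrt M/2}\big).
\]
By \eqref{eq:x}, the right side is at least $\tau/64$ for large $M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:opt}(1)]
{\bf Upper bound.} Let $1\le k\le n$ and
$a=2\max\{y_{\lceil\sqrt k\rceil},k^{-1/(2m)}y_1\}$. Fewer than $\sqrt k$
increments can exceed $a$ in absolute value. Hence
$\sum_iE(|Y_i|^m-a^m)_+\le\sqrt k(2y_1)^m\le ka^m$, that is, $\ell(k)\le a$.
Therefore
\[
\sum_{k=1}^n\frac{\ell(k)^2}{k}\lesssim\Upsilon(y)^2+my_1^2 .
\]
The upper bound follows from \eqref{eq:main} with $N=n$, and \eqref{eq:sn}.

{\bf Lower bound.} Fix $M$ as in Lemma~\ref{l:sin}. Given $0\le j\le J$, let $i$
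be the largest element of $\mathcal J\cup\{0\}$ with $i\le j$. Then
$b_j\le2^{i-j}b_i$. Hence
\[
\Upsilon(y)^2\le M\sum_{j=0}^Jb_j^2\le\tfrac43M(y_1^2+\gamma^2).
\]
Let $G=s_n\sn$. The density of $G$ is unimodal. So for $0<\lambda\le2\pi s_n$,
\begin{equation}\label{eq:wrap}
\text{the density of $G$ modulo $\lambda$ is at most }\
\frac1\lambda+\frac1{\sqrt{2\pi}\,s_n}\le\frac4\lambda .
\end{equation}
If $\gamma\le y_1$, we use Example~\ref{ex:lattice}. By \eqref{eq:wrap},
\[
\ww_1(S_n,G)\ge E\operatorname{dist}(G,y_1\Z)\gtrsim y_1\gtrsim\Upsilon(y).
\]

If $\gamma>y_1$, then $\Upsilon(y)\lesssim\gamma$, and we use
Example~\ref{ex:multi}. For $i<j$ in $\mathcal J$,
\[
\omega_i/\omega_j>\tfrac12(\sqrt M/2)^{j-i}\ge1 .
\]
So the $\omega_j$ are distinct powers of $2$. Also
$\omega_js_n\ge\omega_jM^{j/2}b_j\ge1$. The function
\[
h(x)=\sum_{j\in\mathcal J}\frac{b_j}{\omega_j}\sin(\omega_jx)
\]
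therefore has period $\lambda=2\pi/\min_j\omega_j\le2\pi s_n$, and $h'$ has mean
square $\gamma^2/2$ over a period. Let
$h^*(x)=\sup_{x'\ne x}|h(x')-h(x)|/|x'-x|$. This is dominated by the uncentered
maximal function of $h'$. The Hardy--Littlewood inequality on the circle and
\eqref{eq:wrap} give $\norm{h^*(G)}_2\lesssim\gamma$. Since $Eh(G)=0$,
Lemma~\ref{l:sin} shows that under any coupling
\[
\gamma^2/64\le E[h(S_n)-h(G)]\le\norm{S_n-G}_2\,\norm{h^*(G)}_2 .
\]
Thus $\ww_2(S_n,G)\gtrsim\gamma$. The upper bound gives
$\ww_4(S_n,G)\lesssim\gamma$. On the line, the monotone coupling is optimal for
all orders at once. So H\"older's inequality yields
\[
\ww_1(S_n,G)\ge\frac{\ww_2(S_n,G)^3}{\ww_4(S_n,G)^2}
\gtrsim\gamma\gtrsim\Upsilon(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:opt}(2) and (3)]
For (2), apply (1) with $y_k=\psi^{-1}(1\vee(n/k^2))$. Then
$\sum_k\psi(y_k)\le3n$, so $\norm{Y}_\psi\le6$ by convexity. Since
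$\psi\succcurlyeq x^2$, we have $1\le y_k^2/\psi^{-1}(1)^2\le\psi(y_k)$, which
gives $s_n^2\asymp n\psi^{-1}(1)^2$. For $l^2\le k<(l+1)^2$ we have
$\psi^{-1}(n/k)\le y_l$, and the sum of $1/k$ over this range is at most $3/l$.
Hence $s_nL_\psi^*\le6\sqrt3\,\Upsilon(y)$, and (2) follows.

For (3), take $d$ independent copies of the mds given by (1) for $y_k=1$. Run
them one after another along the $d$ coordinate axes. Under any coupling with
$\sn_{nI}$, each coordinate has mean absolute error at least $c\sqrt{\log(en)}$.
Now use $|x|\ge d^{-1/2}\sum_j|x_j|$.
\end{proof}

\section{Some open questions}\label{s:open}

\begin{enumerate}
\item We have shown that \eqref{eq:d-inf} is optimal for each fixed $r$. What is
the optimal joint dependence on $r$, $d$ and $n$?
\item Does the rate $\sqrt{(\log n)/n}$ in \eqref{eq:ell} persist under $r+2$
moments, the number that suffices for independent real summands?
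\item Is there a version of Theorem~\ref{t:d} in which $d$ is replaced by an
effective dimension, as in the Hilbert space bounds of \cite{FSWW}?
\end{enumerate}

\appendix
\section{Appendix}

\subsection{A trace inequality}

The following is a variant of the telescoping of $\log\det$ that is familiar from
multivariate martingale bounds; compare \cite{WWR}.

\begin{lemma}\label{l:trace}
In the setting of Proposition~\ref{p:core}(b), for $0<\delta\le1$, almost surely
\[
\sum_{i=1}^nE_i\big[q_i(Y_i)^{1+\delta}\big]\le\frac{4d}{\delta m^\delta}.
\]
\end{lemma}

\begin{proof}
Put $v=Y_i/\alpha_i$, so that $|v|\le1$, and
\[
A_i=\frac{\Gamma-\qv{Y}_i}{2\alpha_i^2}+mI,\qquad
A_i'=\frac{\Gamma-\qv{Y}_{i-1}}{2\alpha_i^2}+mI .
\]
Then $A_i'-A_i=\frac12E_i[vv^\top]\le\frac12I\le\frac14A_i$. Hence
$q_i(Y_i)=v^\top A_i^{-1}v\le\frac54v^\top(A_i')^{-1}v$. Jensen's inequality in
an eigenbasis of $A_i'$ gives
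$q_i(Y_i)^{1+\delta}\le2v^\top(A_i')^{-1-\delta}v$. The map
$A\mapsto\tr A^{-\delta}$ is convex on positive definite matrices, so
\[
E_i\big[q_i(Y_i)^{1+\delta}\big]\le4\tr\big((A_i')^{-1-\delta}(A_i'-A_i)\big)
\le\frac4\delta\big(\tr A_i^{-\delta}-\tr(A_i')^{-\delta}\big).
\]
For $i\ge2$ we have $A_i'\le A_{i-1}$, because $\alpha_i\ge\alpha_{i-1}$ and
$\qv{Y}_{i-1}\le\Gamma$. Thus $\tr(A_i')^{-\delta}\ge\tr A_{i-1}^{-\delta}$. By
telescoping, the sum is at most
$\frac4\delta\tr A_n^{-\delta}\le4d/(\delta m^\delta)$.
\end{proof}

\subsection{Projecting out exhausted directions}

\begin{lemma}\label{l:proj}
Let $\Gamma,\Sigma_1,\dots,\Sigma_n$ be positive semidefinite, and let
$V=\sum_i\Sigma_i$. There are symmetric matrices $0\le P_i\le I$, with $P_i$ a
Borel function of $(\Gamma,\Sigma_1,\dots,\Sigma_i)$, such that
\[
\sum_{i=1}^nP_i\Sigma_iP_i\le\Gamma,\qquad
\sum_{i=1}^n\tr\big((I-P_i)\Sigma_i\big)\le\tr(V-\Gamma)_+ .
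\]
Here $(V-\Gamma)_+$ is the positive part of the matrix $V-\Gamma$.
\end{lemma}

\begin{proof}
For $0<t\le n$, let $\Sigma(t)=\Sigma_{\lceil t\rceil}$ and
$V(t)=\int_0^t\Sigma(s)\dd s$. We solve
\[
\Gamma(t)=\Gamma-\int_0^t\pi_s\Sigma(s)\pi_s\dd s,
\]
where $\pi_s$ is the orthogonal projection onto the range of $\Gamma(s)$. To do
so, hold $\pi$ fixed until the restriction of $\Gamma(t)$ to the range of $\pi$
first becomes singular, then update $\pi$ and continue. There are at most $d$
updates. By construction $\Gamma(t)\ge0$, and $\ker\Gamma(t)$ increases with $t$.

Put $P_i=\int_{i-1}^i\pi_t\dd t$. It has the required measurability. By Jensen's
inequality,
\[
\sum_iP_i\Sigma_iP_i\le\int_0^n\pi_t\Sigma(t)\pi_t\dd t\le\Gamma .
\]
Choose an orthonormal basis $e_1,\dots,e_{j_0}$ of $\ker\Gamma(n)$ such that each
$\ker\Gamma(t)$ is spanned by an initial segment. Let $\tau_j$ be the first time
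at which $e_j\in\ker\Gamma(t)$. Then $\pi_te_j=e_j$ for $t<\tau_j$, so
$0=e_j^\top\Gamma(\tau_j)e_j=e_j^\top(\Gamma-V(\tau_j))e_j$. Consequently
\[
\sum_i\tr\big((I-P_i)\Sigma_i\big)
=\sum_{j\le j_0}e_j^\top\big(V-V(\tau_j)\big)e_j
=\sum_{j\le j_0}e_j^\top(V-\Gamma)e_j\le\tr(V-\Gamma)_+ .\qedhere
\]
\end{proof}

\end{document}
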